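\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\eqd{\overset{\mathrm{d}}{=}}
\newcommand\eps{\varepsilon}
\newcommand\gam{\gamma}
\newcommand\kk{\kappa}
\newcommand\bs{\mathbf{s}}
\newcommand\bb{\bar\beta}
\newcommand\cE{\mathcal E}
\newcommand\dd{\,\mathrm{d}}

\title{On the left tails of Quicksort-type limit distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit laws of the costs of Quicksort and its variants, and of
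path lengths in random split trees. The left tail is shown to be doubly
exponential, with an explicit rate, for every split distribution. For every
Dirichlet split with a smooth toll we find $\ln\P(Z\le-x)$ up to a factor
$1+o(1)$. The form predicted by Knessl and Szpankowski for classical Quicksort
holds for the comparisons made by Yaroslavskiy's dual-pivot algorithm. In
lattice cases it holds up to a periodic factor. For key exchanges and for
random recursive trees it fails by an unbounded factor: the latter have
$\P(Z\le-x)=\exp(-e^{x+\ln^*x+O(1)})$, where $\ln^*$ is the iterated logarithm.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Sort $n$ distinct keys, given in uniformly random order, with Quicksort, and
let $X_n$ count the comparisons. R\'egnier \cite{Reg} and R\"osler \cite{Ro91}
showed that $(X_n-\E X_n)/n$ has a limit $Z$ in distribution. It satisfies
\begin{equation}\label{qs}
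Z\eqd UZ_1+(1-U)Z_2+1+2U\ln U+2(1-U)\ln(1-U),
\end{equation}
with $U$ uniform on $(0,1)$, $Z_1,Z_2\eqd Z$, and $U,Z_1,Z_2$ independent.

Changing the pivot rule, or the quantity that is counted, leads to a more
general equation. Fix $b\ge2$. The \emph{split} $V=(V_1,\dots,V_b)$ is a
random vector with $0\le V_i<1$ and $\sum_iV_i=1$. The \emph{toll} $C\ge0$ is a
bounded random variable, which may depend on $V$. Put
\[
H(v):=-\sum_iv_i\ln v_i,\qquad a:=\E C/\E H(V),
\]
and consider
\begin{equation}\label{rec}
Z\eqd\sum_{i=1}^bV_iZ_i+C-aH(V),
\end{equation}
where the $Z_i$ are copies of $Z$, independent of each other and of $(V,C)$.
There is exactly one solution with mean $0$ and finite variance, and it is the
limit in distribution of the iterates of \eqref{rec} started at $0$
\cite{Ro92}. From now on $Z$ is this solution. Equation \eqref{rec} governs
path lengths of split trees \cite{Dev,NR,BH} and of random recursive trees
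\cite{DF}, key exchanges in Quicksort \cite{HN}, and the costs of dual-pivot
Quicksort \cite{WNN}. In these applications the mean cost is $\sim an\ln n$.

Our subject is the left tail, measured by
\[
I(x):=-\ln\P(Z\le-x).
\]
For \eqref{qs}, with $\gam=(2-1/\ln2)^{-1}$, formal asymptotic methods led
Knessl and Szpankowski \cite{KS} to a formula which implies
\begin{equation}\label{KS}
I(x)\sim Ke^{\gam x},\qquad x\to\infty,
\end{equation}
for a constant $K>0$. Janson \cite{Jan} proved
\begin{equation}\label{Jan}
e^{\gam x+O(1)}\le I(x)\le e^{\gam x+\ln\ln x+O(1)}.
\end{equation}
Fill and Hung extended \eqref{Jan} to the density \cite{FH1}, and asked whether
the term $\ln\ln x$ can be removed \cite{FH2}. Less is known for other cases of
\eqref{rec}. Alsmeyer and Dyszewski \cite{AD} found the leading term of the
right tail in considerable generality, but for the left tail of, for example,
median-of-three Quicksort, their bound has the form $I(x)\ge Kx\ln x$.

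We determine which parts of this picture are universal. Define
\[
a_*:=\operatorname{ess\,inf}\frac{C}{H(V)},\qquad
\Delta:=C-a_*H(V)\ge0 .
\]
Then $0\le a_*\le a$. If $a_*=a$ then $Z=0$, so we assume $a_*<a$ and set
\begin{equation}\label{gam}
\kk:=a-a_*,\qquad \gam:=1/\kk .
\end{equation}
The doubly exponential decay needs no further assumption.

\begin{theorem}\label{T1}
As $x\to\infty$,
\begin{equation}\label{t1}
\exp\bigl(-e^{\gam x+o(x)}\bigr)\le\P(Z\le-x)\le\exp\bigl(-e^{\gam x+O(1)}\bigr).
\end{equation}
\end{theorem}

The finer behaviour depends on where the infimum $a_*$ is approached. Call a
point $v$ of the simplex, other than a vertex, an \emph{optimal split} if, for
some $N>0$ and all small $\eta>0$,
\begin{equation}\label{opt}
\P\bigl(\max_i|V_i-v_i|\le\eta,\ \Delta\le\eta\bigr)\ge\exp(-\eta^{-N}).
\end{equation}

\begin{theorem}\label{T2}
If there is an optimal split, then
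\begin{equation}\label{t2}
I(x)=\bigl(\Phi(x)+o(1)\bigr)e^{\gam x},\qquad x\to\infty,
\end{equation}
for a continuous function $\Phi>0$. Every number $\kk\ln v_i$, with $v$ an
optimal split and $v_i>0$, is a period of $\Phi$. In particular, \eqref{KS}
holds unless all these numbers are integer multiples of one real number.
\end{theorem}

Say that the model is \emph{smooth} if $V$ has a Dirichlet distribution, with
any positive parameters, and $C=c(V)$ for a twice continuously differentiable
function $c\ge0$ on the closed simplex. Then $\Delta$ is a H\"older continuous
function of $V$, so \eqref{opt} holds at every non-vertex minimum point of
$c/H$. Such a point exists if $c$ has no zeros, and also if $c$ has a zero that
is not a vertex. One case remains, and there a different law appears.

Let $e_1,\dots,e_b$ be the vertices of the simplex. Let $\ln^*x$ be the number
of times that $\ln$ must be applied to $x$ to give a value at most $1$.

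\begin{theorem}\label{T3}
Consider a smooth model in which the zero set of $c$ is a nonempty set of
vertices $\{e_j:j\in S\}$; thus $\gam=1/a$. Let $\theta_{ji}\ge0$ be the
derivative of $c$ at $e_j$ in the direction $e_i-e_j$, and let
$\theta:=\min\{\theta_{ji}:j\in S,\ i\ne j\}$.
\begin{enumerate}
\item[(i)] If $\theta=0$, then \eqref{KS} holds.
\item[(ii)] If $\theta>0$, then there is a continuous nondecreasing function
$A$ on $\mathbb R$, with $A(e^y)=A(y)+1$ for all $y$, such that
\begin{equation}\label{t3}
I(x)\sim e^{\gam x+\gam\theta A(x)},\qquad x\to\infty.
\end{equation}
In particular, $I(x)=e^{\gam x+\gam\theta\ln^*x+O(1)}$.
\end{enumerate}
\end{theorem}

Theorems \ref{T2} and \ref{T3} together give $I(x)$ up to a factor $1+o(1)$ for
every smooth model. Here are some special cases.

\begin{corollary}\label{C1}
As $x\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] For the path length of random recursive trees,
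\[
\P(Z\le-x)=\exp\bigl(-e^{x+\ln^*x+O(1)}\bigr).
\]
\item[(ii)] For the key exchanges in classical Quicksort,
\[
\P(Z\le-x)=\exp\bigl(-e^{3x+3\ln^*x+O(1)}\bigr).
\]
\item[(iii)] For the comparisons in Yaroslavskiy's dual-pivot Quicksort,
\eqref{KS} holds with $\gam$ given by \eqref{gam}.
\item[(iv)] For the comparisons in classical Quicksort, \eqref{t2} holds with
period $2\ln2-1$. Thus the term $\ln\ln x$ in \eqref{Jan} can be removed.
\end{enumerate}
\end{corollary}

Theorem \ref{T1} is proved in Sections \ref{S:lower} and \ref{S:upper}, Theorem
\ref{T2} in Section \ref{S:opt}, and Theorem \ref{T3} in Sections
\ref{S:vlower}--\ref{S:vexact}. Section \ref{S:ex} contains examples, including
the proof of Corollary \ref{C1}.

\begin{remark}
The results concern $\ln\P(Z\le-x)$, and do not give the probability itself up
to a factor $1+o(1)$. The function $\Phi$ can be nonconstant (Example
\ref{E:per}), but we do not decide whether it is constant for \eqref{qs}. We do
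not compute $K$, $\Phi$ or $A$ explicitly, and we do not treat finite $n$.
\end{remark}

\begin{remark}
Two devices come from \cite{Jan}: forcing good splits to obtain lower bounds,
and examining the first point at which a bound on the moment generating
function fails. Periodic factors like $\Phi$ are familiar from branching
processes \cite{BB}. The ratio $c/H$ was minimized in \cite{MR,NWM}, in order to
choose pivots from large samples. A related left-tail problem, for Gaussian
branching random walks, is treated in \cite{CHM}.
\end{remark}

\begin{remark}
Here is an informal reading of the proof of Theorem \ref{T3} for recursive
trees. The path length is small if the top of the tree is shallow and divides
the nodes into many subtrees of similar sizes. Giving a node $k$ such children
has probability roughly $e^{-k\ln k}$. This cost is negligible only if each
child in turn has many more than $\ln k$ children, and so on. Thus $M$ subtrees
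are best produced in about $\ln^*M$ levels, and each level adds one to the
average depth. Iterated logarithms also arise when one counts recursive trees of
bounded height, whose generating functions are towers of exponentials.
\end{remark}

\section{Preliminaries}\label{S:prel}

We realize \eqref{rec} as an equality of random variables,
\begin{equation}\label{rec=}
Z=\sum_iV_iZ_i+g,\qquad g:=\Delta-\kk H(V).
\end{equation}
Note that $g$ is bounded and $\E g=0$. From now on, $K$ denotes finite constants
that may change between occurrences; numbered constants are fixed. Let
$\psi(t):=\E e^{-tZ}$ for $t\ge0$. The next lemma follows the argument of
\cite{Ro91}.

\begin{lemma}
We have $\psi(t)<\infty$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix $R>0$ and let $D:=1-\sum_iV_i^2>0$. The function
$u\mapsto\ln\E e^{-2MuD}$ is convex and vanishes at $0$. If $M$ is large, it is
at most $-2\|g\|_\infty^2u$ at $u=R^2$, and hence on $[0,R^2]$. Hoeffding's
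inequality gives $\E e^{-2tg}\le\exp(2\|g\|_\infty^2t^2)$. By Cauchy--Schwarz,
$\E e^{-tg-Mt^2D}\le1$ for $0\le t\le R$. Hence the bound $e^{Mt^2}$ on $[0,R]$
for the Laplace transform is preserved when \eqref{rec} is iterated. Start at
$0$ and apply Fatou's lemma.
\end{proof}

Thus $\psi$ is continuous and convex, with $\psi\ge1=\psi(0)$; in particular it
is nondecreasing. Define
\[
L(t):=\kk t\ln t-\ln\psi(t),\qquad \ell(t):=L(t)/t,
\]
with $L(0):=0$. For $0\le t\le t'$ we then have
\begin{equation}\label{triv}
L(t)\le\kk t\ln t,\qquad L(t')-L(t)\le\kk(t'\ln t'-t\ln t).
\end{equation}
Condition on $(V,C)$ in \eqref{rec=}. Since
$\sum_iV_it\ln(V_it)=t\ln t-tH(V)$, the entropy terms cancel, and
\begin{equation}\label{fe}
e^{-L(t)}=\E\exp\Bigl(-t\Delta-\sum_iL(V_it)\Bigr).
\end{equation}

There is a similar inequality for the nondecreasing function
\[
J(y):=I(\kk\ln y),\qquad J(0):=0.
\]
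Note that $J(1)<\infty$, because $\E Z=0$.

\begin{lemma}\label{Lsplit}
Let $y>0$. Let the event $\cE$ and the positive random variables
$y_1,\dots,y_b$ be determined by $(V,C)$, and suppose that
$\sum_iV_i\ln y_i\ge\ln y+\gam\Delta$ on $\cE$. Then
\[
J(y)\le-\ln\P(\cE)+\sup_{\cE}\sum_iJ(V_iy_i).
\]
\end{lemma}

\begin{proof}
Suppose that $\cE$ occurs and that $Z_i\le-\kk\ln(V_iy_i)$ whenever $V_i>0$.
Then \eqref{rec=} gives $Z\le-\kk\sum_iV_i\ln y_i+\Delta\le-\kk\ln y$. Given
$(V,C)$, the conditions on the $Z_i$ have probability
$\prod_ie^{-J(V_iy_i)}$.
\end{proof}

\section{General case, lower bound}\label{S:lower}

\begin{proof}[Proof of the lower bound in \eqref{t1}]
Fix $0<\eta<\kk$ and put $q:=1/(1-\gam\eta)$. By the definition of $a_*$, there
is $\eps>0$ such that
\[
\cE:=\bigl\{\Delta\le\eta H(V),\ \max_iV_i\le1-\eps\bigr\}
\]
has positive probability. Lemma \ref{Lsplit} with $y_i=yV_i^{-\gam\eta}$ (and
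$y_i=1$ if $V_i=0$) gives
\begin{equation}\label{3a}
J(y)\le-\ln\P(\cE)+\sup_\cE\sum_iJ\bigl(yV_i^{1/q}\bigr).
\end{equation}
Let $p>q$. On $\cE$ we have $\sum_iV_i^{p/q}\le\rho:=(1-\eps)^{p/q-1}<1$. Choose
$M$ with $(1-\rho)M\ge bJ(1)-\ln\P(\cE)$.

We claim that $J(y)\le J(1)+My^p$ for all $y$. This is clear for $y\le1$. If
$y>1$ and the claim holds on $[0,(1-\eps)^{1/q}y]$, then \eqref{3a} yields
\[
J(y)\le-\ln\P(\cE)+bJ(1)+M\rho y^p\le My^p.
\]
The claim follows by induction. Since $p$ can be taken arbitrarily close to
$1$, we obtain $J(y)\le y^{1+o(1)}$, that is, $I(x)\le e^{\gam x+o(x)}$.
\end{proof}

\section{General case, upper bound}\label{S:upper}

\begin{lemma}\label{Lup}
There is $K_0\ge0$ such that $L(t)\ge-K_0t-1$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We prove the stronger bound
\begin{equation}\label{4a}
L(t)>-K_0t+\sqrt t-1.
\end{equation}
Since $\sum_i\sqrt{V_i}>1$, dominated convergence gives $t_0$ such that
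\begin{equation}\label{4b}
\E\exp\Bigl(-\sqrt t\Bigl(\sum_i\sqrt{V_i}-1\Bigr)\Bigr)<e^{1-b},
\qquad t\ge t_0.
\end{equation}
Near $t=0$, \eqref{4a} holds for every $K_0\ge0$. We can therefore choose $K_0$
so that it holds on $[0,t_0]$. If \eqref{4a} fails somewhere, let $T>t_0$ be the
first point at which its two sides are equal. By \eqref{fe}, $\Delta\ge0$ and
\eqref{4b},
\[
e^{-L(T)}\le\E\exp\Bigl(K_0T-\sqrt T\sum_i\sqrt{V_i}+b\Bigr)
<e^{K_0T-\sqrt T+1}=e^{-L(T)},
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{t1}]
Markov's inequality and Lemma \ref{Lup} give
$I(x)\ge tx-\kk t\ln t-K_0t-1$ for all $t>0$. At $t=e^{\gam(x-K_0)-1}$ the right
side equals $\kk t-1$.
\end{proof}

\section{Optimal split, exact asymptotics}\label{S:opt}

Let $v$ be an optimal split, numbered so that $v_1,\dots,v_m$ are its positive
coordinates. Write $\cE_\eta$ for the event in \eqref{opt}. We first remove the
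error terms from Lemma \ref{Lsplit}.

\begin{lemma}\label{Lsub}
There is $0<\sigma<1$ such that $\hat J(y):=J(y+y^\sigma)+y^\sigma$ satisfies
$\hat J(y)\le\sum_{i\le m}\hat J(v_iy)$ for all large $y$.
\end{lemma}

\begin{proof}
Fix $N/(N+1)<\alpha<\sigma<1$. For large $z$, apply Lemma \ref{Lsplit} to $J(z)$
with $\eta=z^{-1/(N+1)}$, $\cE=\cE_\eta$ and $y_i=ze^{\gam\eta}$. We have
$-\ln\P(\cE_\eta)\le z^{N/(N+1)}$, and $V_iy_i\le v_iz+Kz^{N/(N+1)}$ on
$\cE_\eta$. By Theorem \ref{T1}, the terms with $i>m$ are $o(z^\alpha)$. Hence
\[
J(z)\le\sum_{i\le m}J(v_iz+z^\alpha)+z^\alpha .
\]
Now take $z=y+y^\sigma$. Since $v_i^\sigma>v_i$ for $i\le m$, for large $y$ we
have
\[
v_iz+z^\alpha\le v_iy+(v_iy)^\sigma,\qquad
y^\sigma+z^\alpha\le\sum_{i\le m}(v_iy)^\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mu$ be the probability measure that puts mass $v_i$ at $-\ln v_i$, for
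$i\le m$; its mean is $H(v)$. Put $f(s):=e^{-s}\hat J(e^s)$ for $s\ge0$ and
$f(s):=0$ for $s<0$, and let $r:=f-f*\mu$. Then $f=r+f*\mu$ is a renewal
equation. The function $r$ is locally bounded and vanishes on $(-\infty,0)$. By
Lemma \ref{Lsub}, $r(s)\le0$ for large $s$. On the other hand,
\[
\int_{-\infty}^Tr(s)\dd s=\sum_{i\le m}v_i\int_{T+\ln v_i}^Tf(s)\dd s\ge0
\]
for every $T$. Hence $r$ is integrable. We consider two cases.

(i) Suppose that $\mu$ is nonarithmetic. For $\eps>0$, the function
$s\mapsto\eps^{-1}\int_{s-\eps}^sr$ is continuous, and its suprema in absolute
value over the intervals $[n,n+1]$ are summable. It is therefore directly
Riemann integrable. The key renewal theorem \cite[Section XI.1]{Feller} shows
that
\[
\frac1\eps\int_{s-\eps}^sf(u)\dd u\to\frac1{H(v)}\int r,\qquad s\to\infty .
\]
The limit does not depend on $\eps$, and $e^sf(s)$ is nondecreasing. Hence
$f(s)$ converges, and so does $J(y)/y$.

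(ii) Suppose that $\mu$ is arithmetic with span $h$. The argument above, with
sums in place of integrals, shows that $\sum_n|r(s+nh)|<\infty$ for every $s$. By
the discrete renewal theorem, the finite limit
\[
G(s):=\lim_{n\to\infty}e^{-nh}\hat J(e^{s+nh})
\]
exists. The function $G$ is nondecreasing and $G(s+h)=e^hG(s)$. By the
definition of $\hat J$,
\begin{equation}\label{5a}
G(s-)\le\liminf_{n\to\infty}e^{-nh}J(e^{s+nh})
\le\limsup_{n\to\infty}e^{-nh}J(e^{s+nh})\le G(s).
\end{equation}

We show that $G$ is continuous. Let $s<v_1s'+(1-v_1)s''$. Apply Lemma
\ref{Lsplit} with $y=e^{s+nh}$, $y_1=e^{s'+nh}$, $y_i=e^{s''+nh}$ for $i\ge2$,
and $\cE=\cE_\eta$ for a fixed small $\eta$. Bound $V_i$ by $v_i+\eta$, divide
by $e^{nh}$, and let first $n\to\infty$ and then $\eta\to0$. We have
$G(u+\ln v_i)=v_iG(u)$ for $i\le m$, and $G(-\infty)=0$. So \eqref{5a} gives
\[
G(s-)\le v_1G(s'+)+(1-v_1)G(s''+).
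\]
Given $u$ and a small $\delta>0$, take $s'=u-\delta^2$, $s''=u+\delta$ and $s$
slightly larger than $u$. Letting $\delta\to0$, we find
$G(u+)\le v_1G(u-)+(1-v_1)G(u+)$. Thus $G(u+)=G(u-)$.

The monotone functions $e^{-nh}J(e^{s+nh})$ therefore converge to $G(s)$,
uniformly for $s\in[0,h]$. This is \eqref{t2} with
$\Phi(x)=e^{-\gam x}G(\gam x)$, which has period $\kk h$.

In both cases $\Phi>0$ by Theorem \ref{T1}, and every $\kk\ln v_i$ with $i\le m$
is a period. Finally, let $p=\kk\ln v'_i$ come from another optimal split $v'$.
The result for $v'$ shows that $\Phi(x+p)-\Phi(x)\to0$ as $x\to\infty$. This
difference is periodic, so it vanishes. A continuous function whose periods are
dense is constant.
\end{proof}

\section{Vanishing toll, lower bound}\label{S:vlower}

In Sections \ref{S:vlower}--\ref{S:vexact} we assume the hypotheses of Theorem
\ref{T3}. Since $c/H\to0$ at the zeros of $c$, we have $a_*=0$ and $\Delta=C$.
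Let $\beta_1,\dots,\beta_b$ be the Dirichlet parameters, and put
$\bb_j:=\sum_{i\ne j}\beta_i$. For $j\in S$, Taylor's formula gives
\begin{equation}\label{taylor}
C=\sum_{i\ne j}\theta_{ji}V_i+O\bigl((1-V_j)^2\bigr).
\end{equation}

Throughout, $t$ is large and $\tau:=\ln t$. For $j\in S$ and a nonzero vector
$\bs=(s_i)_{i\ne j}$ with $s_i\ge0$, write $|\bs|:=\sum_{i\ne j}s_i$ and
\[
R_j(\bs,\tau):=\frac1{|\bs|}\Bigl(\sum_{i\ne j}\bigl(L(s_i)+\theta_{ji}s_i\bigr)
+\bb_j\tau\Bigr).
\]
This is the cost in \eqref{fe}, per unit of mass, of cutting pieces of sizes
$s_i$ from a mass of order $t$. Choose $(j,i)$ with $\theta_{ji}=\theta$, and let
$\bs$ have the single nonzero entry $s_i=s$. Then
\begin{equation}\label{single}
R_j(\bs,\tau)=\theta+\ell(s)+\bb_j\tau/s .
\end{equation}

The next lemma bounds $\ell$ from above, and thus $\psi$ from below.

\begin{lemma}\label{Lchop}
Uniformly for $j\in S$ and $1\le|\bs|\le t/\tau^4$,
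\[
\ell(t)\le R_j(\bs,\tau)+O\Bigl(\frac{\ln\tau}{|\bs|}+\frac1\tau\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\sigma:=|\bs|$ and $R:=R_j(\bs,\tau)$. By \eqref{triv} and Lemma
\ref{Lup}, $R=O(\tau)$. For $t/\tau^2\le r\le t$, consider the event
\[
\cE:=\bigl\{s_i\le V_ir\le s_i+\sigma/\tau^2\text{ for all }i\ne j\bigr\}.
\]
Put $w:=\sigma/r\in[1/t,1/\tau^2]$. On $\cE$ we have $1-V_j\le2w$, and each
$V_i$ with $i\neq j$ ranges over a subinterval of $[0,2w]$ of length $w/\tau^2$.
Integrating the Dirichlet density, we get
\[
\P(\cE)\ge\tau^{-K}w^{\bb_j}\ge\tau^{-K}t^{-\bb_j}.
\]
On $\cE$, \eqref{taylor} and \eqref{triv} give
\[
rC=\sum_{i\ne j}\theta_{ji}s_i+O(\sigma/\tau^2),\qquad
L(V_ir)\le L(s_i)+O(\sigma/\tau)\quad(i\ne j).
\]
Moreover, $\sigma':=(1-V_j)r$ lies in $[\sigma,\sigma+b\sigma/\tau^2]$.

Restrict the expectation in \eqref{fe}, at the point $r$, to $\cE$. We find some
$\sigma'$ in this interval with
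\[
L(r)\le\sigma R+O(\ln\tau+\sigma/\tau)+L(r-\sigma')
\le\lambda\sigma'+L(r-\sigma').
\]
Here $\lambda:=R+K(\sigma^{-1}\ln\tau+\tau^{-1})$ does not depend on $r$, and
$\lambda=O(\tau)$. Start at $r=t$ and repeat this step until $r<t/\tau^2$. By
\eqref{triv}, the result is
\[
L(t)\le\lambda(t-r)+L(r)\le\lambda t+O(t/\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{L0}
If $\theta=0$, then $\ell(t)$ has a finite limit as $t\to\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{Lchop} and \eqref{single} give $\ell(t)\le\ell(s)+K/\ln t$ for
$t^{1/4}\le s\le t^{1/2}$. Fix a large $s_0$ and put $s_{k+1}:=s_k^2$. Any
$t\ge s_1$ lies in some interval $[s_{k+1},s_{k+2})$. Passing from $t$ to
$s_k,s_{k-1},\dots,s_0$, we get
\[
\ell(t)\le\ell(s_0)+\sum_{k\ge1}\frac K{\ln s_k}=\ell(s_0)+\frac K{\ln s_0}.
\]
Thus $\limsup\ell\le\liminf\ell$ and $\limsup\ell<\infty$. Lemma \ref{Lup} gives
$\liminf\ell\ge-K_0$.
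\end{proof}

\section{Vanishing toll, upper bound}\label{S:vupper}

Assume now that $\theta>0$, and define
\[
B(\tau):=\inf_{j\in S}\,\inf_{\bs}R_j(\bs,\tau).
\]
By Lemma \ref{Lup},
\begin{equation}\label{Rlow}
R_j(\bs,\tau)\ge-K_0+(\bb_j\tau-b)/|\bs|.
\end{equation}
Together with \eqref{triv} and \eqref{single} for $s=\tau$, this shows that
$-K_0\le B(\tau)\le K\ln\tau$ for large $\tau$. As an infimum of increasing
affine functions, $B$ is nondecreasing and concave. Comparing with its chord over
$[\tau/4,\tau/2]$, we obtain
\begin{equation}\label{Breg}
0\le B(\tau)-B(\tau')\le K(\tau-\tau')\frac{\ln\tau}\tau,
\qquad \tau/2\le\tau'\le\tau.
\end{equation}

The next lemma shows that repeated cutting of small pieces is essentially
optimal.

\begin{lemma}\label{Lbell}
We have $\ell(e^\tau)\ge B(\tau)-O(\tau^{-1/2}\ln\tau)$.
\end{lemma}

\begin{proof}
Let $j$ be the index of the largest coordinate of $V$, and let $W:=1-V_j$. By
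\eqref{taylor}, $\theta>0$ and compactness, there is $K_1\ge1$ such that
\begin{equation}\label{toll}
\begin{aligned}
&C\ge\sum_{i\ne j}\theta_{ji}V_i-K_1W^2\quad\text{and}\quad C\ge W/K_1,
&&j\in S,\\
&C\ge1/K_1,&&j\notin S.
\end{aligned}
\end{equation}
With $t=e^\tau$, define
\[
\delta:=\tau^{-1/2},\qquad t_1:=te^{2-\theta/\delta},\qquad
\tau':=\ln(\delta t_1/\tau),\qquad B':=B(\tau').
\]
Then $\tau'=\tau-O(\sqrt\tau)$, and $\delta t_1$ exceeds every power of $\tau$
when $\tau$ is large. We compare $L$ with the convex function
\[
F(r):=(B'-\theta-\delta)r+\delta r\ln^+(r/t_1),
\]
where $\ln^+:=\max(\ln,0)$. Since $\delta\ln(t/t_1)=\theta-2\delta$, we have
$F(t)=(B'-3\delta)t$, and $F'\le B'-2\delta$ on $(t_1,t]$. By \eqref{Breg}, it is
enough to prove $L(t)>F(t)$.

By \eqref{single}, $L(s)\ge(B'-\theta)s-K\tau$ for all $s\ge0$. Thus
$L(s)-F(s)\ge\delta s-K\tau$ on $[0,t_1]$. In particular, $L>F$ on
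$[t_1/2,t_1]$. Suppose that $L(t)\le F(t)$, and let $r$ be the first point of
$(t_1,t]$ with $L(r)=F(r)$. Then
\begin{equation}\label{ind}
L\ge F\ \text{ on }[t_1/2,r],\qquad L\ge F-K\tau\ \text{ on }[0,r].
\end{equation}
By \eqref{fe},
\begin{equation}\label{Xi}
\E e^\Xi=1,\qquad\text{where}\quad\Xi:=F(r)-rC-\sum_iL(V_ir).
\end{equation}
We bound $\Xi$ in two cases.

(i) Suppose that $j\in S$ and $W\le\delta/K_1$. Then $V_jr\ge t_1/2$, so
\eqref{ind} and convexity give
\[
F(r)-L(V_jr)\le F(r)-F(r-Wr)\le(B'-2\delta)Wr.
\]
By \eqref{toll} and the definition of $B'$,
\[
rC+\sum_{i\ne j}L(V_ir)\ge B'Wr-\bb_j\tau'-K_1W^2r
\ge(B'-\delta)Wr-\bb_j\tau'.
\]
Hence $\Xi\le\bb_j\tau'-\delta t_1(1-V_j)$. For each fixed $k$, the variable
$1-V_k$ has the beta distribution with parameters $(\bb_k,\beta_k)$, so
$\E e^{-\lambda(1-V_k)}\le K\lambda^{-\bb_k}$ for $\lambda>0$. The contribution
of this case to $\E e^\Xi$ is therefore at most
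\[
K\sum_{k\in S}e^{\bb_k\tau'}(\delta t_1)^{-\bb_k}
=K\sum_{k\in S}\tau^{-\bb_k}=o(1).
\]

(ii) In the remaining case, \eqref{toll} gives $C\ge\delta/K_1^2$. We also have
$\delta H(V)\le C/2$ for large $\tau$. If $j\notin S$, this follows from
$H(V)\le\ln b$. If $j\in S$ and $W>\delta/K_1$, it follows from
\[
H(V)\le W\bigl(1+\ln(b/W)\bigr)\le K_1C\bigl(1+\ln(bK_1/\delta)\bigr).
\]
Furthermore, $F(r)-\sum_iF(V_ir)\le\delta rH(V)$. Thus \eqref{ind} gives
\[
\Xi\le K\tau+\delta rH(V)-rC\le K\tau-\frac{\delta t_1}{2K_1^2},
\]
which tends to $-\infty$.

The two cases show that $\E e^\Xi=o(1)$, contradicting \eqref{Xi} for large
$\tau$.
\end{proof}

\section{Vanishing toll, exact asymptotics}\label{S:vexact}

Put $\eps(t):=(\ln t)^{-1/3}$.

\begin{lemma}\label{Label}
Suppose that $\theta>0$. Then, as $t\to\infty$,
\begin{align}
\ell(t')&\ge\ell(t)-O(\eps(t)),&&t'\ge t/\ln^4t,\label{mono}\\
\ell(t')&=\ell(t)+O(\eps(t)),&&t/\ln^4t\le t'\le t\ln^4t,\label{slow}\\
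\ell(e^t)&=\ell(t)+\theta+O(\eps(t)).\label{abel}
\end{align}
\end{lemma}

\begin{proof}
Choose $j$ and $\bs$ such that $R:=R_j(\bs,\tau)\le B(\tau)+1/\tau$. Since
$B(\tau)\le K\ln\tau$, \eqref{Rlow} implies $|\bs|\ge\tau/\ln^2\tau$. We use the
following observation twice. If $\lambda=O(\ln\tau)$, and $\ell(s)\ge\lambda$ for
all $s\ge|\bs|/\ln^2\tau$, then
\begin{equation}\label{obs}
R\ge\theta+\lambda-O(1/\ln\tau).
\end{equation}
Indeed, for an entry $s_i<|\bs|/\ln^2\tau$, Lemma \ref{Lup} gives
$L(s_i)\ge\lambda s_i-1-O(|\bs|/\ln\tau)$, and the terms $-1$ are absorbed by
$\bb_j\tau$.

Suppose first that $|\bs|>e^\tau/\tau^4$. By Lemma \ref{Lbell} and \eqref{Breg},
all $s\ge e^\tau/\tau^5$ satisfy
\[
\ell(s)\ge B(\tau-5\ln\tau)-o(1)=B(\tau)-o(1).
\]
Then \eqref{obs} gives $R\ge\theta+B(\tau)-o(1)$, which is impossible for large
$\tau$. Hence $|\bs|\le e^\tau/\tau^4$, and Lemma \ref{Lchop} applies. Combined
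with Lemma \ref{Lbell}, it yields
\begin{equation}\label{lB}
\ell(e^\tau)=B(\tau)+O(\tau^{-1/3}).
\end{equation}
Now \eqref{mono} and \eqref{slow} follow from \eqref{lB}, \eqref{Breg} and the
monotonicity of $B$.

Next, \eqref{single} with $s=\tau\ln\tau$ and \eqref{slow} give
$B(\tau)\le\theta+\ell(\tau)+O(\eps(\tau))$. Conversely,
$|\bs|/\ln^2\tau\ge\tau/\ln^4\tau$. So, by \eqref{mono}, we may use \eqref{obs}
with $\lambda=\ell(\tau)-K\eps(\tau)$, and obtain
$B(\tau)\ge\theta+\ell(\tau)-O(\eps(\tau))$. Together with \eqref{lB}, this
proves \eqref{abel}.
\end{proof}

We return from $\psi$ to probabilities by the usual change of measure, as in the
G\"artner--Ellis theorem.

\begin{lemma}\label{Ltaub}
Suppose that $\ell(\omega t)-\ell(t)\to0$ as $t\to\infty$, for each $\omega>0$.
Let $x(t):=\kk\ln t+\kk-\ell(t)$. Then $I(x(t))\sim\kk t$.
\end{lemma}

\begin{proof}
Put $Y:=-Z-x(t)$. For each $\omega>0$,
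\[
t^{-1}\ln\E e^{\omega tY}\to\Lambda(\omega):=\kk(\omega\ln\omega-\omega).
\]
Markov's inequality with $\omega=1$ gives $\P(Y\ge0)\le e^{-(\kk+o(1))t}$.

Now fix $\omega>1$, and let $Q$ have density $e^{\omega tY}/\E e^{\omega tY}$.
For $|u|<1$ we have
$t^{-1}\ln\E_Qe^{utY}\to\Lambda(\omega+u)-\Lambda(\omega)$. Markov's inequality
with small $u$ of either sign shows that $Y\to\Lambda'(\omega)=\kk\ln\omega$ in
$Q$-probability. Therefore
\[
\P(Y\ge0)\ge\P(0\le Y\le2\kk\ln\omega)
\ge\exp\bigl(t\Lambda(\omega)-2t\kk\omega\ln\omega+o(t)\bigr).
\]
Finally, let $\omega\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{Ltaub} applies, by Lemma \ref{L0} or \eqref{slow}. Moreover,
$\ell(t)=O(\ln\ln t)$, by Lemma \ref{L0} or \eqref{lB}. Since $x(t)$ is
continuous, every large $x$ equals $x(t)$ for some $t$ with $\ln t\sim\gam x$.
For this $t$,
\begin{equation}\label{final}
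\ln I(x)=\ln(\kk t)+o(1)=\gam x+\gam\ell(t)+\ln\kk-1+o(1).
\end{equation}
Part (i) now follows from Lemma \ref{L0}.

Let $\theta>0$. Write $\exp_k$ for the $k$-fold iterate of $\exp$, and define
\[
A_0(y):=\lim_{k\to\infty}\bigl(\theta^{-1}\ell(\exp_k(y))-k\bigr).
\]
By \eqref{abel}, consecutive terms differ by $O(\eps(\exp_k(y)))$. Since
$\exp_k(y)\ge\exp_{k-1}(0)$, the limit exists uniformly on $\mathbb R$. Hence
$A_0$ is continuous and $A_0(e^y)=A_0(y)+1$. It is nondecreasing by
\eqref{mono}. Summing \eqref{abel} along the sequence $\exp_k(y)$, $k\ge0$, we
also get $\ell(y)=\theta A_0(y)+o(1)$ as $y\to\infty$.

Thus, by \eqref{abel} and \eqref{slow}, the value of $t$ in \eqref{final}
satisfies
\[
\ell(t)=\theta+\ell(\ln t)+o(1)=\theta+\ell(x)+o(1)=\theta+\theta A_0(x)+o(1).
\]
This proves \eqref{t3}, with $A$ equal to $A_0$ plus a constant. Since $A$ is
bounded on $[0,1]$, the functional equation gives $A(x)=\ln^*x+O(1)$.
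\end{proof}

\section{Examples}\label{S:ex}

The table lists some smooth models; see \cite{Ro91,NR,HN,WNN,DF} for the limit
theorems. The split is uniform on the simplex, except for median-of-three, where
it is Dirichlet$(2,2)$.
\[
\begin{array}{l|c|c|c|c}
\text{cost}&b&c(v)&a&a_*\\\hline
\text{Quicksort, comparisons}&2&1&2&1/\ln2\\
\text{median-of-three, comparisons}&2&1&12/7&1/\ln2\\
\text{Yaroslavskiy, comparisons}&3&1+(v_1+v_2)(v_2+2v_3)&19/10&\approx1.493\\
\text{Quicksort, exchanges}&2&v_1v_2&1/3&0\\
\text{Yaroslavskiy, exchanges}&3&v_1+(v_1+v_2)v_3&3/5&0\\
\text{recursive trees, path length}&2&v_1&1&0
\end{array}
\]

\begin{proof}[Proof of Corollary \ref{C1}]
In the last three rows, $c$ vanishes only at vertices and $\theta=1$, so Theorem
\ref{T3}(ii) applies. This gives (i) and (ii). In the first two rows the optimal
split is $(\frac12,\frac12)$, and Theorem \ref{T2} gives (iv).

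For (iii), let $v$ minimize $c/H$. It is an interior point, because $c\ge1$ and
$H$ has infinite inward slope at the boundary. Put $p:=v_1+v_2$ and
$q:=v_2+2v_3$, so that $c=1+pq$. The function $c-a_*H$ has its minimum $0$ at
$v$, and Lagrange's method gives
\begin{equation}\label{lag}
-a_*(\ln v_1,\ln v_2,\ln v_3)=(1-pq+q,\ 1-pq+p+q,\ 1-pq+2p).
\end{equation}
By Theorem \ref{T2}, it is enough to rule out that $v_i=y^{n_i}$ for some
$0<y<1$ and positive integers $n_i$ with greatest common divisor $1$.

Suppose that this holds, and let $\lambda:=-a_*\ln y$. By \eqref{lag},
$p=\lambda(n_2-n_1)$ and $q=\lambda(2n_2-n_1-n_3)$. The first coordinate of
\eqref{lag} is then a nontrivial integer polynomial equation for $\lambda$, of
degree at most $2$. Hence $p$, $q$, the $v_i$ and $y$ all lie in a real field of
degree at most $2$.

Since $\sum_iy^{n_i}=1$, the number $z:=1/y$ is an algebraic integer. If it is
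rational, then $z\ge2$. Otherwise its conjugate $z'$ is real and satisfies
$\sum_i(z')^{-n_i}=1$. This forces $|z'|\le z$, and $z'\ne-z$ because some $n_i$
is odd. So the integer $z+z'$ is at least $1$, and $z-z'$, the square root of a
nonsquare discriminant, is at least $\sqrt5$. In both cases
$y\le y_0:=(\sqrt5-1)/2$.

By \eqref{lag}, $n_2/n_1=1+p/(1+q(1-p))\in(1,2)$, so $n_1\ge2$ and $n_2\ge3$.
Exchanging $v_1$ and $v_3$ preserves $H$ and increases $c$ by $v_2(v_1-v_3)$.
Hence $v_1\ge v_3$, and $n_3\ge2$. Consequently,
\[
1=\sum_iy^{n_i}\le2y_0^2+y_0^3=1,
\]
so $v=(y_0^2,y_0^3,y_0^2)$. Then $q=1$ and $p=y_0$. But $v_1=v_3$ and
\eqref{lag} require $q=2p$, a contradiction.
\end{proof}

\begin{example}
In classical Quicksort, charge $1$ for a comparison and $\xi$ for an exchange.
Then $c(u,1-u)=1+\xi u(1-u)$. If $\xi>4/(2\ln2-1)$, the second derivative of
$c/H$ at $u=\frac12$ is negative, so the optimal split is asymmetric; this
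threshold was found in \cite{MR}. A given $u\ne\frac12$ is a critical point of
$c/H$ for at most one $\xi$, and $\ln u/\ln(1-u)$ is rational for only countably
many $u$. Hence \eqref{KS} holds for all but countably many $\xi$ above the
threshold.
\end{example}

\begin{example}\label{E:per}
Let $V=(\frac12,\frac12)$, and let $C$ be uniform on $\{1,2\}$. Theorem \ref{T2}
applies, and we show that $\Phi$ is not constant. By \eqref{fe},
\[
\ell(t)=\ell(t/2)+d(t),\qquad d(t):=-t^{-1}\ln\bigl((1+e^{-t})/2\bigr).
\]
Therefore $\ell(2^nt)\to\ell_\infty(t):=\ell(t/2)+\sum_{k\ge0}d(2^kt)$. Since
$\ln\psi(t)=\sum_{k\ge0}2^k\ln\cosh(t/2^{k+1})$, the function $\ell_\infty$
extends analytically to $\Re t>0$. Let $t\to\pi\mathrm i$ along the line
$\Im t=\pi$. Then $d(t)$ is unbounded, while the rest of $\ell_\infty(t)$ stays
bounded. So $\ell_\infty$ is not constant, and $\ell(t)$ has no limit as
$t\to\infty$. If $\Phi$ were constant, Laplace's method applied to
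$\psi(t)=t\int e^{tx-I(x)}\dd x$ would show that $\ell(t)$ converges.
\end{example}

\begin{thebibliography}{99}

\bibitem{AD} G. Alsmeyer and P. Dyszewski, Thin tails of fixed points of the
nonhomogeneous smoothing transform. \emph{Stochastic Process. Appl.}
\textbf{127} (2017), 3014--3041.

\bibitem{BB} J. D. Biggins and N. H. Bingham, Large deviations in the
supercritical branching process. \emph{Adv. Appl. Probab.} \textbf{25} (1993),
757--772.

\bibitem{BH} N. Broutin and C. Holmgren, The total path length of split trees.
\emph{Ann. Appl. Probab.} \textbf{22} (2012), 1745--1777.

\bibitem{CHM} X. Chen, Y. Huang and H. Ma, Left tail of the derivative
martingale in a Gaussian BRW in the entire subcritical regime.
\texttt{arXiv:2508.11983}.

\bibitem{Dev} L. Devroye, Universal limit laws for depths in random trees.
\emph{SIAM J. Comput.} \textbf{28} (1998), 409--432.

\bibitem{DF} R. P. Dobrow and J. A. Fill, Total path length for random recursive
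trees. \emph{Combin. Probab. Comput.} \textbf{8} (1999), 317--333.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and its
Applications}, Vol. II, 2nd ed. Wiley, New York, 1971.

\bibitem{FH1} J. A. Fill and W.-C. Hung, On the tails of the limiting QuickSort
density. \emph{Electron. Commun. Probab.} \textbf{24} (2019), no. 7.

\bibitem{FH2} J. A. Fill and W.-C. Hung, QuickSort: improved right-tail
asymptotics for the limiting distribution, and large deviations.
\emph{Electron. J. Probab.} \textbf{24} (2019). \texttt{arXiv:1903.07775}.

\bibitem{HN} H.-K. Hwang and R. Neininger, Phase change of limit laws in the
quicksort recurrence under varying toll functions. \emph{SIAM J. Comput.}
\textbf{31} (2002), 1687--1722.

\bibitem{Jan} S. Janson, On the tails of the limiting Quicksort distribution.
\emph{Electron. Commun. Probab.} \textbf{20} (2015), no. 81.

\bibitem{KS} C. Knessl and W. Szpankowski, Quicksort algorithm again revisited.
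\emph{Discrete Math. Theor. Comput. Sci.} \textbf{3} (1999), 43--64.

\bibitem{MR} C. Mart\'{\i}nez and S. Roura, Optimal sampling strategies in
quicksort and quickselect. \emph{SIAM J. Comput.} \textbf{31} (2001), 683--705.

\bibitem{NWM} M. E. Nebel, S. Wild and C. Mart\'{\i}nez, Analysis of pivot
sampling in dual-pivot Quicksort. \emph{Algorithmica} \textbf{75} (2016),
632--683.

\bibitem{NR} R. Neininger and L. R\"uschendorf, On the internal path length of
$d$-dimensional quad trees. \emph{Random Struct. Alg.} \textbf{15} (1999),
25--41.

\bibitem{Reg} M. R\'egnier, A limiting distribution for quicksort. \emph{RAIRO
Inform. Th\'eor. Appl.} \textbf{23} (1989), 335--343.

\bibitem{Ro91} U. R\"osler, A limit theorem for ``Quicksort''. \emph{RAIRO
Inform. Th\'eor. Appl.} \textbf{25} (1991), 85--100.

\bibitem{Ro92} U. R\"osler, A fixed point theorem for distributions.
\emph{Stochastic Process. Appl.} \textbf{42} (1992), 195--214.

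\bibitem{WNN} S. Wild, M. E. Nebel and R. Neininger, Average case and
distributional analysis of dual-pivot Quicksort. \emph{ACM Trans. Algorithms}
\textbf{11} (2015), no. 3, Art. 22.

\end{thebibliography}

\end{document}
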